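\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mAss}{mAss}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\Att}{Att}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\begin{document}
\title[A short proof of the cofiniteness criterion]{A short proof of the cofiniteness criterion over complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

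\begin{abstract}
We give a short proof of the following theorem of Bahmanpour. Let $I$ be an ideal of a Noetherian complete local ring $R$. All the modules $H^i_I(M)$, with $M$ finitely generated, are $I$-cofinite if and only if every minimal prime $\p$ of $R$ satisfies $\cd(I,R/\p)\leq1$ or $\dim R/(I+\p)\leq1$. The necessity of this condition is obtained from the Principal Ideal Theorem and the complete form of Nakayama's lemma, applied to an ideal transform. It needs a hypothesis on the first local cohomology modules only. We also give a short proof of Bahmanpour's generalization of Hartshorne's example.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $R$ is a commutative Noetherian ring, $I$ is an ideal of $R$, and a module is called \emph{finite} when it is finitely generated. We write
$$H^i_I(M)=\varinjlim_n\Ext^i_R(R/I^n,M)$$
for the local cohomology modules of $M$, and $\cd(I,M)$ for the supremum of the integers $i$ with $H^i_I(M)\neq0$.

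Hartshorne \cite[\S3]{Ha} discovered, on the quadric $xu+yv=0$, a local cohomology module whose socle has infinite dimension. His example was extended by Marley and Vassilev \cite{MV1}, by Hellus and St\"uckrad \cite{HS}, and by Bahmanpour \cite[Theorem 1]{B1}, whose version reads as follows.

\medskip
\noindent{\bf Theorem 1.} {\it Let $x,y,u,v$ be a regular system of parameters of a four-dimensional regular local ring $S$, and let $N$ be a finite $S$-module with support $V(xu+yv)$. Then $H^2_{(u,v)S}(N)$ has dimension zero and its socle has infinite dimension.}
\medskip

An $R$-module $L$ with support in $V(I)$ is called \emph{$I$-cofinite} when all the modules $\Ext^j_R(R/I,L)$ are finite. Let $\mathscr I(R)$ be the set of ideals $I$ such that $H^i_I(M)$ is $I$-cofinite for every finite $M$ and every $i$. Hartshorne \cite{Ha} asked which ideals have this property. It holds when $R$ is local and $\dim R/I\leq1$, by Delfino and Marley \cite{DM} and Yoshida \cite{Yo}, and when $\cd(I,R)\leq1$, by Melkersson \cite{Me}. Following \cite{B2}, consider these subsets of the set $\mAss_RR$ of minimal primes:
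\begin{align*}
\mathfrak A(I,R)&=\{\p\in\mAss_RR: I+\p=R\text{ or }I\subseteq\p\},\\
\mathfrak B(I,R)&=\{\p\in\mAss_RR: \cd(I,R/\p)=1\},\\
\mathfrak D(I,R)&=\{\p\in\mAss_RR: 0\leq\dim R/(I+\p)\leq1\}.
\end{align*}
Our main object is a simple proof of the next theorem. The equivalence of (i) and (ii) is \cite[Theorem 2]{B1}; condition (iii) is a by-product of our argument.

\medskip
\noindent{\bf Theorem 2.} {\it For an ideal $I$ of a Noetherian complete local ring $R$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $I\in\mathscr I(R)$.
\item $\mAss_RR=\mathfrak A(I,R)\cup\mathfrak B(I,R)\cup\mathfrak D(I,R)$.
\item $H^1_I(R/\p)/IH^1_I(R/\p)$ is finite for every prime ideal $\p$ of $R$.
\end{enumerate}}
\medskip

The proof of (i)$\Rightarrow$(ii) in \cite{B1} starts from three results of \cite{B2}: a formula for $\cd(I,R/\p)$, an equidimensionality theorem, and a reduction to dimension four. It then builds a regular subring, in three cases depending on the characteristic, and transports Theorem 1 from this subring to $R$. Results on Artinian cofinite modules and the Lichtenbaum--Hartshorne theorem are used along the way.

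None of these steps is needed here. We use two observations instead. First, if $I$ has height one in a complete local domain and (iii) holds, then Nakayama's lemma gives a nonzero element that annihilates $H^i_I(M)$ for all $M$ and all $i\geq2$ (Proposition \ref{key}). Hence the height of $I$ cannot rise above one in a quotient domain. Second, if $\hgt I\geq2$ and $\dim R/I\geq2$, then the Principal Ideal Theorem exhibits just such a rise on a component of $xu+yv=0$ (Proposition \ref{jump}).

The idea of cutting $R$ by this quadric is taken from \cite[Proposition 3.4]{B1}. Our proof of Theorem 1, which is independent of Theorem 2, adapts the argument of Hellus and St\"uckrad \cite{HS}, \cite[Example 6.2.1]{He}. The proof of (ii)$\Rightarrow$(i) condenses known arguments from \cite{B2,BN,MV,Me}, and is included in full. Bahmanpour returned to Hartshorne's question, over arbitrary Noetherian rings, in \cite{B3}. We have not been able to consult that paper, so the comparison above is with \cite{B1,B2}.

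Section 2 contains the two arguments involving the quadric, and section 3 contains the proof of Theorem 2. We assume only textbook material from \cite{BS} and \cite{Mat}, and we use the Independence Theorem and localization of local cohomology without comment. For a proper ideal $I$ of a local ring $R$ and a prime $\p$, we put
$$h(\p)=\hgt\,(I+\p)/\p.$$
Recall that a complete local ring is a quotient of a regular local ring, and is therefore catenary. In a catenary local domain, $\hgt\p=\hgt\q+\hgt\p/\q$ for all primes $\q\subseteq\p$.

\section{Two uses of Hartshorne's quadric}

This section proves Proposition \ref{jump}, which is all that section 3 needs to know about the quadric, and Theorem \ref{example}. We first record the standard properties of attached primes.

\begin{lem}\label{att}
{\rm(See \cite[Chapter 7]{BS})} Let $(R,\m)$ be a local ring.
\begin{enumerate}[\upshape(a)]
\item For an Artinian module $A$, the set $\Att A$ is finite, its members contain $\Ann A$, and it includes $\Att A'$ for each quotient $A'$ of $A$. If $\Att A\subseteq\{\m\}$, then $A$ has finite length.
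\item If $M\neq0$ is finite of dimension $d$, then each $H^i_\m(M)$ is Artinian and $\Att H^d_\m(M)=\{\p\in\Supp M:\dim R/\p=d\}$.
\end{enumerate}
\end{lem}

The next proposition is pure dimension theory.

\begin{prop}\label{jump}
Let $(R,\m)$ be a catenary local domain, and suppose that $\hgt I\geq2$ and $\dim R/I\geq2$. Then there are primes $\q\subseteq\p$ with $h(\q)=1$ and $h(\p)\geq2$.
\end{prop}

\begin{proof}
Choose a prime $Q\supseteq I$ with $\dim R/Q=\dim R/I$, and a prime $\p_0\subset Q$ with $\hgt Q/\p_0=2$. Passing to $R/\p_0$ changes neither $\dim R/I$ nor the values of $h$ on $V(\p_0)$. So we may assume that $\hgt I=\hgt Q=2$ and $\dim R\geq4$.

By prime avoidance, choose $x,y\in I$ and then $u,v\in\m$ with $\hgt(x,y,u,v)=4$. Since $xu+yv\in Q$, there is a prime $\q\subset Q$ of height one containing $xu+yv$. We have $I\not\subseteq\q$ and $\hgt Q/\q=1$, so $h(\q)=1$.

Let $\p$ be a minimal prime of $\q+(u,v)$. Then $\hgt\p/\q\leq2$, so $\hgt\p\leq3$, and one of $x,y$ lies outside $\p$. The relation $xu+yv=0$ now shows that $u,v$ generate a principal ideal of $(R/\q)_\p$. Hence $\hgt\p/\q\leq1$ and $\hgt\p\leq2$. But $I+\p$ contains $x,y,u,v$, so $h(\p)\geq4-2=2$.
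\end{proof}

We turn to Theorem 1. As in \cite{HS}, the point is that the quadric contains infinitely many planes meeting $V(u,v)$ only at the closed point.

\begin{thm}\label{example}
Let $(S,\n,k)$ be a four-dimensional regular local ring with $\n=(x,y,u,v)$. Put $a=xu+yv$ and $J=(u,v)S$. If $N$ is a finite $S$-module with $\Supp N=V(aS)$, then $\cd(J,N)=2$, $\Supp H^2_J(N)=\{\n\}$ and $\dim_k\Soc_SH^2_J(N)=\infty$.
\end{thm}

\begin{proof}
Put $H=H^2_J(N)$. A prime $\p\neq\n$ containing $J$ misses $x$ or $y$, say $x$. Then $JS_\p=(a,v)S_\p$. As $a$ is nilpotent on $N$, we get $H_\p\cong H^2_{vS_\p}(N_\p)=0$. Thus $\Supp H\subseteq\{\n\}$.

For $n\geq1$, let $\p_n=(x+u^nv,\,y-u^{n+1})$. Since $\p_n+J=\n$, the ring $S/\p_n$ is regular of dimension two, with parameters $u,v$. The primes $\p_n$ are distinct, because $u^{n+1}(1-u^{m-n})\notin\p_n$ for $m>n$. Each contains
$$a=u(x+u^nv)+v(y-u^{n+1}),$$
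so $\Supp N/\p_nN=V(\p_n)$. Since $H^i_J=0$ for $i>2$, the module $H$ maps onto $H^2_J(N/\p_nN)=H^2_\n(N/\p_nN)$, which has $\p_n$ as an attached prime. By Lemma \ref{att}, $H$ is not Artinian. In particular $H\neq0$. Finally, an $\n$-torsion module with finite dimensional socle is Artinian, so $\dim_k\Soc_SH=\infty$.
\end{proof}

\section{The ideals in $\mathscr I(R)$ for a complete local ring}

The aim of this section is Theorem \ref{main}, and its key step is Proposition \ref{key}. Until that theorem, $(R,\m)$ is a complete local ring and $I$ is a proper ideal.

The first lemma is a consequence of the familiar description of the annihilator of a top local cohomology module. Quotients by symbolic powers of a prime are used for a similar purpose in \cite{HJ}.

\begin{lem}\label{ann}
Suppose that $R$ is a domain. Let $\p$ be a prime and $t=h(\p)$. If $f\in R$ annihilates $H^t_I(R/\p^n)$ for all $n\geq1$, then $f=0$.
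\end{lem}

\begin{proof}
Choose a minimal prime $Q$ of $I+\p$ with $\hgt Q/\p=t$. Write $R_Q$ as a quotient of a regular local ring $(T,\n)$ of dimension $e$, and lift $f/1$ to $g\in T$. The preimage $P$ of $\p R_Q$ has height $e-t$.

Put $M=(R/\p^n)_Q$. Then $g$ annihilates $H^t_I(R/\p^n)_Q\cong H^t_\n(M)$. A module and its Matlis dual have the same annihilator, so by local duality over $T$, the element $g$ annihilates $\Ext^{e-t}_T(M,T)$. Localize at $P$. By local duality over $T_P$, it annihilates $H^0_{PT_P}(M_P)=R_\p/\p^nR_\p$. Thus $f\in\bigcap_n\p^nR_\p=0$.
\end{proof}

We shall use the complete form of Nakayama's lemma \cite[Theorem 8.4]{Mat}: as $R$ is $I$-adically complete, an $R$-module $L$ is finite whenever $L/IL$ is finite and $\bigcap_nI^nL=0$.

\begin{prop}\label{key}
Suppose that $R$ is a domain, $\hgt I=1$, and $H^1_I(R)/IH^1_I(R)$ is finite. Then some nonzero $f\in R$ annihilates $H^i_I(M)$ for all $R$-modules $M$ and all $i\geq2$. Consequently, $h(\p)\leq1$ for every prime $\p$.
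\end{prop}

\begin{proof}
Let $K$ be the fraction field of $R$, and let $D=\bigcup_n(R:_KI^n)$ be the ideal transform. It is a subring of $K$, and
$$D/R=\Gamma_I(K/R)\cong H^1_I(R).$$
So $D/ID$ is finite over $R$. But $D$ is not finite. Indeed, if $Q\supseteq I$ is a prime of height one, then $K/R_Q$ is $I$-torsion, so $D_Q=K$, which is not finite over $R_Q$. By Nakayama's lemma, $\bigcap_nI^nD\neq0$. Clearing a denominator, we find
$$0\neq f\in R\cap\bigcap_nI^nD.$$
This element annihilates every $I$-torsion $D$-module.

The map $M\to M\otimes_RD$ has $I$-torsion kernel and cokernel, because $D/R$ is $I$-torsion. Hence $H^i_I(M)\cong H^i_I(M\otimes_RD)$ for $i\geq2$. The right side is an $I$-torsion $D$-module, so $f$ annihilates it. The last assertion follows from Lemma \ref{ann}.
\end{proof}

The remaining two lemmas are known; we prove them to keep the paper self-contained. From now on ``cofinite'' means $I$-cofinite. If two terms of a short exact sequence are cofinite, then so is the third.

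\begin{lem}\label{mel}
{\rm(See \cite{Me})} Let $L$ be an $I$-torsion $R$-module.
\begin{enumerate}[\upshape(a)]
\item If $L$ is cofinite, then $L/IL$ is finite.
\item If $x\in I$ and both $(0:_Lx)$ and $L/xL$ are cofinite, then $L$ is cofinite.
\item If $(0:_LI)$ is finite and $\Supp L/L'\subseteq\{\m\}$ for some finite submodule $L'$, then $L$ is cofinite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For every finite $R/I$-module $N$, the modules $\Ext^j_R(N,L)$ are finite. This follows by induction on $j$ from an exact sequence $0\to N'\to(R/I)^s\to N\to0$. Let $K_\bullet$ be the Koszul complex on generators of $I$. The spectral sequence $\Ext^p_R(H_q(K_\bullet),L)\Rightarrow H^{p+q}(\Hom_R(K_\bullet,L))$ shows that all Koszul cohomology modules of $L$ are finite. The top one is $L/IL$.

(b) Factor multiplication by $x$ as $L\to xL\to L$. By hypothesis, both induced maps on $\Ext^j_R(R/I,-)$ have finite kernel. Their composite is zero, so $\Ext^j_R(R/I,L)$ is finite.

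(c) Put $A=L/L'$. Since $\Ext^1_R(R/I,L')$ is finite, $(0:_AI)$ is finite, hence of finite length. So $A$ is Artinian, its Matlis dual $B$ is finite, and $B/IB$ has finite length. Then each $\Tor^R_j(R/I,B)$ has finite length, and so does its dual $\Ext^j_R(R/I,A)$. Thus $A$ is cofinite, and hence so is $L$.
\end{proof}

The choice of $x$ in the next proof follows Bahmanpour and Naghipour \cite{BN}.

\begin{lem}\label{dimone}
{\rm(See \cite{DM,Yo})} If $M$ is finite and $\dim M/IM\leq1$, then $H^i_I(M)$ is cofinite for all $i$.
\end{lem}

\begin{proof}
Use induction on $\dim M$. Since $\Gamma_I(M)$ is finite and has no higher local cohomology, we may assume that $\Gamma_I(M)=0$ and $M\neq0$. Write $H^i=H^i_I(M)$ and $X=\Supp(M/IM)\setminus\{\m\}$.

Each $Q\in X$ is minimal over $I+\Ann M$. So $X$ is finite, and $(H^i)_Q\cong H^i_{QR_Q}(M_Q)$ is Artinian over $R_Q$ and vanishes for $i>\dim M$. The nonmaximal attached primes of these modules contain $\Ann M$, so they do not contain $I$. Choose an $M$-regular element $x\in I$ outside these finitely many primes. By Lemma \ref{att}, $(H^i/xH^i)_Q$ has finite length for all $Q\in X$. Hence $H^i/xH^i$ has a finite submodule with quotient supported in $\{\m\}$.

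In the exact sequence
$$0\to H^i/xH^i\to H^i_I(M/xM)\to(0:_{H^{i+1}}x)\to0,$$
the middle term is cofinite by induction. So the left term is cofinite by Lemma \ref{mel}(c), and then the right term is cofinite too. This holds for all $i\geq0$, and $H^0=0$, so Lemma \ref{mel}(b) finishes the proof.
\end{proof}

We can now prove Theorem 2.

\begin{thm}\label{main}
For any ideal $I$ of a Noetherian complete local ring $R$, the following conditions are equivalent:
\begin{enumerate}[\upshape(i)]
\item $I\in\mathscr I(R)$.
\item $\mAss_RR=\mathfrak A(I,R)\cup\mathfrak B(I,R)\cup\mathfrak D(I,R)$.
\item $H^1_I(R/\p)/IH^1_I(R/\p)$ is finite for every prime ideal $\p$ of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
All three conditions hold when $I=R$, so let $I$ be proper.

\smallskip
(i)$\Rightarrow$(iii). This is Lemma \ref{mel}(a).

\smallskip
(iii)$\Rightarrow$(ii). Proposition \ref{key} applies to $R/\q$ whenever $h(\q)=1$. Thus, for primes $\q\subseteq\p$,
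\begin{equation}\label{nojump}
h(\q)=1\quad\Longrightarrow\quad h(\p)\leq1.
\end{equation}

We claim that $h(\q)\leq1$ implies $\cd(I,R/\q)\leq1$, and argue by induction on $\dim R/\q$. If $h(\q)=0$, then $I\subseteq\q$ and the claim is clear. If $h(\q)=1$, then Proposition \ref{key} gives $f\in R\setminus\q$ annihilating $H^i_I(R/\q)$ for all $i\geq2$. The module $R/(\q+fR)$ has a finite filtration with factors $R/\p$, where $\p\supsetneq\q$ is prime. By \eqref{nojump} and induction, $H^i_I(R/(\q+fR))=0$ for $i\geq2$. So multiplication by $f$ on $H^i_I(R/\q)$ is both surjective and zero, which proves the claim.

Now let $\p$ be a minimal prime of $R$ outside $\mathfrak D(I,R)$, so that $\dim R/(I+\p)\geq2$. If $h(\p)\geq2$, then Proposition \ref{jump}, applied to $R/\p$, contradicts \eqref{nojump}. If $h(\p)=0$, then $\p\in\mathfrak A(I,R)$. If $h(\p)=1$, then $H^1_I(R/\p)\neq0$ by Grothendieck's Non-vanishing Theorem, and the claim gives $\p\in\mathfrak B(I,R)$.

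\smallskip
(ii)$\Rightarrow$(i). Let $\mathfrak b$ be the product of the primes in $\mathfrak D(I,R)$, and let $\mathfrak a$ be the product of the other minimal primes (an empty product is $R$). Choose $n\geq1$ with $(\mathfrak a\mathfrak b)^n=0$, and let $M$ be finite. Since $\mathfrak a^n$ annihilates $\mathfrak b^nM$, this module has a finite filtration whose factors are modules over rings $R/\p$ with $\cd(I,R/\p)\leq1$. For $i\geq2$, the functor $H^i_I$ vanishes on all modules over such a ring, as one sees by descending induction on $i$ using a surjection from a free module. Therefore
$$H^i_I(M)\cong H^i_I(M/\mathfrak b^nM)\qquad(i\geq2).$$
These modules are cofinite by Lemma \ref{dimone}, because $\dim R/(I+\mathfrak b)\leq1$. The finite module $H^0_I(M)$ is cofinite as well. So in the spectral sequence
$$E_2^{p,q}=\Ext^p_R(R/I,H^q_I(M))\Longrightarrow\Ext^{p+q}_R(R/I,M),$$
the abutment and all terms with $q\neq1$ are finite. Only finitely many nonzero differentials enter or leave the position $(p,1)$, and each has finite image. Hence $E_2^{p,1}$ is finite, and $H^1_I(M)$ is cofinite.
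\end{proof}

We close by recovering the description of $\mathscr I(S)$ for regular $S$ given in \cite{B1}.

\begin{cor}
An ideal $I$ of a complete regular local ring $S$ belongs to $\mathscr I(S)$ if and only if $\Rad(I)$ is principal or $0\leq\dim S/I\leq1$.
\end{cor}

\begin{proof}
We may assume that $0\neq I\neq S$. By Theorem \ref{main}, it suffices to show that $\cd(I,S)=1$ exactly when $\Rad(I)$ is principal. The Non-vanishing Theorem gives $1\leq\hgt Q\leq\cd(I,S)$ for every minimal prime $Q$ of $I$. If $\cd(I,S)=1$, these primes have height one, and their intersection is principal because $S$ is factorial. Conversely, a principal radical gives $\cd(I,S)\leq1$, and hence equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B2} K. Bahmanpour, \emph{A study of cofiniteness through minimal associated primes}, arXiv:1901.06666.

\bibitem{B1} K. Bahmanpour, \emph{Cofiniteness over Noetherian complete local rings}, arXiv:1901.06668.

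\bibitem{B3} K. Bahmanpour, \emph{On a question of Hartshorne}, Collect. Math. {\bf72} (2021), 527--568.

\bibitem{BN} K. Bahmanpour and R. Naghipour, \emph{Cofiniteness of local cohomology modules for ideals of small dimension}, J. Algebra {\bf321} (2009), 1997--2011.

\bibitem{BS} M. P. Brodmann and R. Y. Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, 1998.

\bibitem{DM} D. Delfino and T. Marley, \emph{Cofinite modules and local cohomology}, J. Pure Appl. Algebra {\bf121} (1997), 45--52.

\bibitem{Ha} R. Hartshorne, \emph{Affine duality and cofiniteness}, Invent. Math. {\bf9} (1970), 145--164.

\bibitem{He} M. Hellus, \emph{Local cohomology and Matlis duality}, arXiv:math/0703124.

\bibitem{HS} M. Hellus and J. St\"uckrad, \emph{Generalization of an example of Hartshorne concerning local cohomology}, arXiv:math/0703147.

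\bibitem{HJ} M. Hochster and J. Jeffries, \emph{Faithfulness of top local cohomology modules in domains}, arXiv:1909.08770.

\bibitem{MV} T. Marley and J. C. Vassilev, \emph{Cofiniteness and associated primes of local cohomology modules}, J. Algebra {\bf256} (2002), 180--193.

\bibitem{MV1} T. Marley and J. C. Vassilev, \emph{Local cohomology modules with infinite dimensional socles}, Proc. Amer. Math. Soc. {\bf132} (2004), 3485--3490.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Me} L. Melkersson, \emph{Modules cofinite with respect to an ideal}, J. Algebra {\bf285} (2005), 649--668.

\bibitem{Yo} K.-I. Yoshida, \emph{Cofiniteness of local cohomology modules for ideals of dimension one}, Nagoya Math. J. {\bf147} (1997), 179--191.

\end{thebibliography}
\end{document}
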